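\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{C^{\mathrm b}}
\newcommand{\Cf}{C^{\mathrm f}}
\newcommand{\Cc}{C^{\mathrm c}}
\newcommand{\Cp}{C^{\mathrm p}}
\newcommand{\Gb}{G^{\mathrm b}}
\newcommand{\Gf}{G^{\mathrm f}}

\title[Isomorphic rainbow spanning trees]{A short proof of the decomposition into isomorphic rainbow spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glock, K\"uhn, Montgomery and Osthus proved that for large $n$ there is a tree $T$ such that every $1$-factorization of $K_n$ decomposes into rainbow copies of~$T$. This confirmed conjectures of Brualdi--Hollingsworth and Constantine for large~$n$. We give a short proof of their theorem, with a tree of maximum degree three. It needs one application of the nibble, one greedy argument and an elementary lemma on matchings in bipartite graphs.
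\end{abstract}

\maketitle

\section{Introduction}

A \emph{$1$-factorization} of $K_n$ is an edge-colouring in which every colour class is a perfect matching. A subgraph is \emph{rainbow} if no colour appears on it twice. A $1$-factorization has $n-1$ colours with $n/2$ edges each, which is exactly what a partition of the edges into rainbow spanning trees requires. We give a short proof that, for large $n$, such a partition always exists and the shape of the trees can be fixed in advance.

\subsection{Decompositions into rainbow spanning trees}

The problem goes back to the following two conjectures.

\begin{conj}[Brualdi and Hollingsworth~\cite{BH}]\label{conj:BH}
If $K_n$ is coloured by a $1$-factorization and $n>4$, then its edges can be partitioned into rainbow spanning trees.
\end{conj}

\begin{conj}[Constantine~\cite{Con}]\label{conj:C}
The trees in Conjecture~\ref{conj:BH} can be chosen to be isomorphic.
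\end{conj}

Two edge-disjoint rainbow spanning trees were found in~\cite{BH}, three in~\cite{KMV}, and linearly many in~\cite{BLM,Horn,PS}; the trees of Pokrovskiy and Sudakov~\cite{PS} are isomorphic. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} obtained $(1-o(1))n/2$ trees. They, and independently Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO}, also found approximate decompositions into almost spanning rainbow paths. Glock, K\"uhn, Montgomery and Osthus then settled both conjectures for large~$n$. Theirs is the theorem that we reprove.

\begin{theorem}[\cite{GKMO}]\label{thm:main}
For every sufficiently large even $n$ there is an $n$-vertex tree $T$, with $\Delta(T)=3$, such that the edges of every $1$-factorization of $K_n$ can be partitioned into rainbow copies of~$T$.
\end{theorem}

In~\cite{GKMO} the full proof is given for a tree with $\Delta(T)\le 512$, and the changes needed for degree three are outlined. Here degree three costs nothing extra. Degree two is impossible when $n$ is a power of two~\cite{MM}.

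\subsection{Relation to earlier work}

We know of no proof of Theorem~\ref{thm:main} other than that of~\cite{GKMO}, and we keep its method of absorption. In particular, we take from~\cite{GKMO} the idea of joining two symmetric subtrees by any one edge of a matching, the use of binary trees for this purpose, and the plan of absorbing first vertices, then colours, then edges. The encoding of rainbow packings as hypergraph matchings appears in~\cite{KKKO,GKMO}. Robustly matchable bipartite graphs are due to Montgomery~\cite{Mon}, and versions that are flexible on both sides were used in~\cite{CJMM,GKKO}.

Much of the work in~\cite{GKMO} goes into building absorbers so efficiently that what they leave behind still looks random. This takes five applications of the nibble, to four different hypergraphs. The proof also needs a regularized form of Montgomery's graphs, a theorem of Coulson and Perarnau~\cite{CP} on rainbow perfect matchings, and a randomized algorithm to make such matchings edge-disjoint. Two changes remove these steps.

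First, we choose the absorbing matchings with no regard for efficiency, and place their vertices at leaves of a forest whose subdivision makes up almost all of~$T$. A single nibble then subdivides this forest, and it works however the leaves have been permuted (Lemma~\ref{lem:approx}). This develops the connecting lemma of~\cite{GKMO}, which joins up given matchings inside a random set. Second, we do not embed a fixed robustly matchable graph. We find one inside the graph of available choices, by random sparsification (Lemma~\ref{lem:thin}). This one lemma deals with the vertices, the colours and the edges.

Apart from Hall's theorem and standard concentration inequalities, we quote only the hypergraph matching theorem of Ehard, Glock and Joos~\cite{EGJ}. It replaces the theorem of Alon and Yuster~\cite{AY} used in~\cite{GKMO}, and we need it because its error term is polynomially small. Unlike the tree in~\cite{GKMO}, ours does not contain an almost spanning path.

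\section{Notation}

Throughout, $n$ is large and even, $t:=n/2$, and $\phi$ is a $1$-factorization of $K_n$ with vertex set $V$ and colour set~$C$. The trees are indexed by $[t]=\{1,\dots,t\}$. A \emph{$c$-edge} is an edge of colour~$c$. We write $e_H(P,Q)$ for the number of edges of $H$ between disjoint sets $P$ and~$Q$. For a hypergraph $\cH$, the largest number of edges through two distinct vertices is $\Delta^c(\cH)$.

Logarithms are natural and implicit constants are absolute. We write $x=y\pm z$ for $|x-y|\le z$, and $x\approx y$ for $x=(1+O(n^{-1/4}))y$.

\section{Proof sketch}

\subsection{The strategy}

The tree $T$ is built from a forest $S$, the \emph{skeleton}. We subdivide each edge of $S$ three times and add a few pendant edges, which gives a forest $F$ with $k+1$ components. We then join these components by $k$ edges. The $j$th of these may run between any leaf of a binary tree $R_j$ and any leaf of another binary tree~$R_j'$.

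Most edges of $K_n$, and most colours for each index $i\in[t]$, are declared at random to be \emph{bulk}. The rest form the reserve. We proceed as follows.
\begin{enumerate}
\item For each $i\in[t]$ and $j\in[k]$, choose a small matching $M_{i,j}$ of reserve edges. Place the $i$th copy of $S$ so that $M_{i,j}$ runs between the leaves of $R_j$ and those of~$R_j'$.
\item Use the nibble to subdivide almost all edges of all the skeletons, using almost all bulk edges and colours.
\item Greedily subdivide the remaining skeleton edges, and use up the remaining bulk edges and colours on pendant edges.
\item Attach the remaining vertices by perfect matchings. We now have $t$ copies of~$F$.
\item Match the $k$ colours missing from each copy to the indices $j\in[k]$. Then match the unused edges of each colour to the pairs $(i,j)$ that need this colour, so that $(i,j)$ receives an edge of~$M_{i,j}$.
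\end{enumerate}
Steps (3) and (4) touch only a \emph{flexible} part of the reserve. The matchings in step~(1) are chosen so that step~(5) succeeds however that part has been used.

\subsection{The tree}

Let $\lambda$ be the power of two with $\log^2 n\le\lambda<2\log^2 n$, and fix
\[
L:=\lambda^{16},\qquad \rho:=\lambda^{-30},\qquad \xi:=\rho^{22},\qquad s:=\lceil\rho n\rceil,\qquad k:=3s,\qquad \sigma:=n^{-1/10^5}.
\]
Note that $\sigma$ is smaller than any fixed power of~$\xi$.

\begin{defin}\label{def:tree}
Take a path $x_1\dots x_\ell$ and complete binary trees $R_1,\dots,R_k,R_1',\dots,R_k'$ with $L$ leaves each, all disjoint. Join $x_j$ to the root of $R_j$ if $j\le k$, and to a new leaf if $j>k$. This is the forest~$S$. It has $k+1$ components and $m:=2\ell-1+k(4L-4)$ edges. We choose $\ell$ so that
\[
b:=n-1-k-4m\quad\text{satisfies}\quad \xi n\le b<\xi n+8.
\]
As $kL=o(n)$, we have $\ell=(1/8+o(1))n$. Let $Y$ consist of $b$ of the leaves adjacent to the path, and let $W$ be the set of all other leaves of~$S$. Then $w:=|W|/n=1/8+o(1)$.

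To form $F$, replace each edge of $S$ by a path of length four, and attach a pendant edge to each vertex of~$Y$. Let $Z$ be the set of the $3m$ subdividing vertices and $X$ the set of the $b$ new leaves. To form $T$, add to $F$ one edge from a leaf of $R_j$ to a leaf of $R_j'$ for each $j\in[k]$.
\end{defin}

Thus $T$ is a tree with $n-1$ edges and maximum degree three, and it depends only on~$n$. The automorphisms of a complete binary tree are transitive on its leaves, so every choice of the last $k$ edges gives the same tree up to isomorphism.

\section{Tools}

\subsection{Hypergraph matchings}

For a function $\omega$ on the edges of a hypergraph and a set $E$ of edges, let $\omega(E):=\sum_{e\in E}\omega(e)$.

\begin{theorem}[{\cite[Theorem~1.2]{EGJ}}]\label{thm:EGJ}
Fix $\delta\in(0,1)$ and an integer $r\ge2$, put $\eps:=\delta/(50r^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with $\Delta(\cH)\le\Delta$, $\Delta^c(\cH)\le\Delta^{1-\delta}$ and at most $\exp(\Delta^{\eps^2})$ edges. Given at most $\exp(\Delta^{\eps^2})$ functions $\omega\colon E(\cH)\to\mathbb R_{\ge0}$, each with $\omega(E(\cH))\ge\Delta^{1+\delta}\max_e\omega(e)$, there is a matching $\cM$ in $\cH$ with $\omega(\cM)=(1\pm\Delta^{-\eps})\,\omega(E(\cH))/\Delta$ for all of them.
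\end{theorem}

\subsection{Probabilistic tools}

We use Chernoff's bound~\cite{JLR} in the form that a binomial variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. McDiarmid's inequality~\cite{McD} says that a function of $q$ independent variables, each of which can change it by at most $a$, deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/(qa^2))$. We also need the standard link between codegrees and edge distribution (see~\cite{Tho}).

\begin{fact}\label{fact:disc}
Let $H$ be a bipartite graph with sides $A,B$ of size at most $n$, and let $d\in[0,1]$. Suppose that each vertex of $B$ has $d|A|+O(n^{3/4})$ neighbours, and that any two have $d^2|A|+O(n^{3/4})$ common neighbours. Then $e_H(P,Q)=d|P||Q|+O(n^{15/8})$ for all $P\subseteq A$ and $Q\subseteq B$.
\end{fact}

\begin{proof}
Expanding the square gives $\sum_{a\in A}(|N(a)\cap Q|-d|Q|)^2=O(n^{11/4})$. Now apply the Cauchy--Schwarz inequality to the sum over $a\in P$.
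\end{proof}

\subsection{Robustly matchable bipartite graphs}

\begin{defin}
A \emph{cored graph} is a bipartite graph $H$ with sides $A,B$ and specified \emph{cores} $A^0\subseteq A$ and $B^0\subseteq B$. It is \emph{robustly matchable} if $H[A',B']$ has a perfect matching whenever $A^0\subseteq A'\subseteq A$, $B^0\subseteq B'\subseteq B$ and $|A'|=|B'|$. It is \emph{$(N,\gamma)$-dense} if
\begin{itemize}
\item $|A|,|B|\le N$, and every vertex has at least $2\gamma N$ neighbours in the opposite core;
\item $e_H(P,Q)\ge\gamma|P||Q|$ for all $P\subseteq A$ and $Q\subseteq B$ with $|P|,|Q|\ge\gamma N$.
\end{itemize}
\end{defin}

In the next lemma, labels stand for objects that may be used only once.

\begin{lemma}\label{lem:thin}
Let $n^{-1/20}\le\gamma\le\log^{-2}n$ and $\sqrt n\le N\le n$. Consider at most $n$ disjoint $(N,\gamma)$-dense cored graphs. Suppose that each edge carries at most two labels, and that each label is carried by at most $\gamma^7N$ edges altogether, of which at most $1/\gamma$ meet any one vertex. Then we can delete edges so that each graph is robustly matchable with maximum degree at most $2\gamma^{-3}$, and no label is carried by two remaining edges.
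\end{lemma}

\begin{proof}
Go through all the edges in some order, and \emph{select} each one independently with probability $p:=1/(\gamma^3N)$. An edge is \emph{blocked} if it shares a label with an earlier selected edge. We keep the selected edges that are not blocked, so no label is repeated.

Fix a vertex $a$. At most $2\gamma^7N^2$ edges share a label with an edge at~$a$. By Chernoff's bound, with probability $1-o(n^{-2})$ at most $4\gamma^4N$ of these are selected, and at most $2\gamma^{-3}$ edges at $a$ are selected. A selected edge blocks at most $2/\gamma$ edges at $a$, and $8\gamma^3N\le\gamma^2N/2$. So the following event $\cE$ has probability $1-o(1)$: every vertex meets at most $2\gamma^{-3}$ selected edges and at most $\gamma^2N/2$ blocked edges.

Let $h:=\lceil\gamma N\rceil$. Call a pair $(P,Q)$ of sets on opposite sides of one of the graphs \emph{critical} if $1\le|P|\le h$ and either $|P|=|Q|=h$, or $Q$ arises from the core of its side by deleting fewer than $|P|$ vertices. In both cases, density gives at least $\gamma^2N|P|$ edges between $P$ and~$Q$. If $\cE$ holds, at least $\gamma^2N|P|/2$ of them are not blocked. Whether an edge is blocked is known before its turn. Hence the probability that $\cE$ holds and no edge between $P$ and $Q$ is kept is at most
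\[
(1-p)^{\gamma^2N|P|/2}\le \exp(-|P|\log^2n/2).
\]
There are at most $4n^{2q+1}$ critical pairs with $|P|=q$. So there is an outcome in which $\cE$ holds and a kept edge joins every critical pair.

Suppose that in this outcome some $A',B'$ as in the definition have no perfect matching of kept edges. By Hall's theorem, there are non-empty $P\subseteq A'$ and $Q\subseteq B'$ with $|P|+|Q|>|B'|$ and no kept edge between them. By symmetry, assume that $|P|\le|Q|$. If $|P|\ge h$, then $h$-subsets of $P$ and $Q$ form a critical pair. Otherwise $(P,Q\cap B^0)$ is critical, as $|B^0\setminus Q|\le|B'\setminus Q|<|P|$. Either case is a contradiction.
\end{proof}

\section{Proof}

\subsection{Random splitting}

We assign \emph{types} to vertices, colours and edges by the following independent choices. The types of vertices and colours depend on $i\in[t]$, and those of edges do not.
\begin{itemize}
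\item The vertices of $F$ fall into six sets: $X$, $Y$, $Z$, $W$, and the vertices of degree two and of degree three in~$S$. For each $i$, partition $V$ uniformly at random into six corresponding sets of the same sizes. The first four are denoted by $X_i,Y_i,Z_i,W_i$.
\item For each $i$, partition $C$ uniformly at random into sets $\Cb_i,\Cf_i,\Cc_i,\Cp_i$ of sizes $4m$, $s+b$, $s$, $s$. These are the \emph{bulk}, \emph{flexible}, \emph{core} and \emph{private} colours for~$i$.
\item Make each edge of $K_n$ \emph{bulk} with probability $\beta:=4m/(n-1)$, and \emph{flexible} or \emph{core} with probability $(1-\beta)/2$ each. Note that $1-\beta=(3+o(1))\rho$.
\end{itemize}
The \emph{density} of a type is the probability that a given vertex, colour or edge receives it. All densities are at least~$\xi$. Let $\Gb_i$ be the graph of bulk edges with colours in $\Cb_i$, and $\Gf_i$ the graph of flexible edges with colours in~$\Cf_i$. A given edge lies in $\Gb_i$ with probability $\theta:=\beta^2$, and in $\Gf_i$ with probability $d=(3/2+o(1))\rho^2$.

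\begin{lemma}\label{lem:typical}
There is an outcome in which the following hold for every way of prescribing the types. In each case, $\pi$ is the product of the prescribed densities.
\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} For $i\in[t]$ and a set $U$ of one or two vertices, there are $\approx\pi n$ vertices $v\notin U$ such that $v$, and $uv$ and $\phi(uv)$ for each $u\in U$, have prescribed types.
\item\label{T2} For $i\in[t]$ and $c\in C$, there are $\approx\pi n$ ordered pairs $(u,v)$ with $\phi(uv)=c$ such that $u$, $v$ and $uv$ have prescribed types.
\item\label{T3} For $c\in C$ and a set $U$ of at most four vertices, there are $\approx\pi t$ indices $i$ for which $c$ and the vertices in $U$ have prescribed types.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(n^5)$ counts, and always $\pi\ge\xi^5$. So it suffices to show that each count is within $O(n^{2/3})$ of the stated value with probability $1-\exp(-\Omega(n^{1/3}))$. The count in \ref{T3} is a sum of $t$ independent indicators with mean $\pi+O(1/n)$, so McDiarmid's inequality applies.

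For \ref{T1} and \ref{T2}, first let the vertices and colours receive their types for $i$ independently, with the same densities. As $\phi$ is a $1$-factorization, the count has mean $\pi n+O(1)$ and depends on at most $4n$ variables, each of which can change it by at most two. So McDiarmid's inequality applies again. We recover the true distribution by conditioning on the ten parts having their expected sizes. These sizes are the most likely ones, so this event has probability at least $n^{-10}$, and the bound survives.
\end{proof}

Fix such an outcome. By summing, we may also prescribe a set of types, or leave a type free.

A \emph{placement} for $i$ is a bijection $\psi_i\colon V(S)\to V\setminus(X_i\cup Z_i)$ which maps each of the four parts of $V(S)$ onto the corresponding part for~$i$. Let $\deg_i(v)$ be the degree in $S$ of the vertex placed at $v$, or zero if $v\in X_i\cup Z_i$. This depends only on the type of $v$, and not on the placement.

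\begin{defin}
Given placements $\psi_1,\dots,\psi_t$, a \emph{good family} consists of edge-disjoint rainbow copies $F_1,\dots,F_t$ of $F$ in $K_n$ such that
\begin{itemize}
\item $F_i$ has the vertices of $S$ in the positions given by $\psi_i$;
\item $F_i$ uses all the colours in $\Cb_i$, and its other colours lie in $\Cf_i$;
\item $F_1\cup\dots\cup F_t$ contains all the bulk edges, and its other edges are flexible.
\end{itemize}
\end{defin}

\subsection{Matchings for colour and edge absorption}

\begin{lemma}\label{lem:absorb}
There are placements $\psi_1,\dots,\psi_t$ for which every good family extends to a decomposition of $K_n$ into rainbow copies of~$T$.
\end{lemma}

\begin{proof}
\emph{Colours.} For each $i$, take the complete bipartite graph between $[2s]$ and $\Cc_i\cup\Cf_i$, with cores $[2s]$ and~$\Cc_i$. It is $(3s,1/\lambda)$-dense. Lemma~\ref{lem:thin}, with no labels, gives a robustly matchable subgraph with maximum degree at most $2\lambda^3$. Add to it a perfect matching between $[k]\setminus[2s]$ and $\Cp_i$, and call the result~$\Gamma_i$.

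\emph{Edges.} For each colour $c$ we define a cored graph $H_c$. Its side $A_c$ consists of the triples $(i,j,c)$ with $jc\in E(\Gamma_i)$, and those with $c\in\Cp_i$ form the core. Its side $B_c$ consists of the non-bulk $c$-edges, and the core $c$-edges form the core. We join $(i,j,c)$ to $uv\in B_c$ if $u,v\in W_i$, and give this edge of $H_c$ the labels $(i,u)$ and $(i,v)$.

We check the hypotheses of Lemma~\ref{lem:thin} with $N:=4\lambda^3\rho n$ and $\gamma:=\lambda^{-4}$. By \ref{T2} and \ref{T3}, there are at most $2\rho n$ non-bulk $c$-edges and at most $2\rho n$ indices $i$ with $c\notin\Cb_i$. Each index lies in at most $2\lambda^3$ triples of $A_c$, so $|A_c|,|B_c|\le N$. By the same two properties, every vertex of $H_c$ has at least $(1-o(1))w^2\rho t\ge2\gamma N$ neighbours in the opposite core.

By \ref{T3}, Fact~\ref{fact:disc} applies, with density $w^2$, to the graph that joins each $i\in[t]$ to the $c$-edges inside~$W_i$. Any $P\subseteq A_c$ splits into at most $2\lambda^3$ sets in which no index is repeated. Hence $e_{H_c}(P,Q)=w^2|P||Q|+O(\lambda^3n^{15/8})$ for all $Q\subseteq B_c$, and so $H_c$ is $(N,\gamma)$-dense.

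Finally, by \ref{T1}, at most $10\rho^2n$ non-bulk edges at $u$ have a colour outside~$\Cb_i$. So the label $(i,u)$ is carried by at most $20\lambda^3\rho^2n=5\rho N\le\gamma^7N$ edges. At most $2\lambda^3\le1/\gamma$ of them meet any one vertex.

Let $H_c'\subseteq H_c$ be the subgraphs given by Lemma~\ref{lem:thin}. Let $M_{i,j}$ be the set of edges of $K_n$ that are adjacent to $(i,j,c)$ in $H_c'$ for some~$c$. Then $|M_{i,j}|\le2\lambda^3\cdot2\lambda^{12}\le L$. As no label is repeated, $M_{i,1},\dots,M_{i,k}$ are vertex-disjoint matchings in~$W_i$. We can therefore choose a placement $\psi_i$ under which every edge of $M_{i,j}$ joins a leaf of $R_j$ to a leaf of~$R_j'$.

\emph{Absorption.} Let $F_1,\dots,F_t$ be a good family. Each $F_i$ misses exactly $k$ colours. These include all of $\Cc_i\cup\Cp_i$ and none of $\Cb_i$, so $\Gamma_i$ has a perfect matching between $[k]$ and the missing colours. Let $c_{i,j}$ be the colour matched to~$j$.

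For a colour $c$, let $A_c':=\{(i,j,c):c_{i,j}=c\}$, and let $B_c'$ be the set of $c$-edges in none of the~$F_i$. There are $t$ forests and $t$ edges of colour $c$, so both sets have one element for each forest that misses~$c$. The set $A_c'$ contains the core of $A_c$, since a private colour has only one neighbour in~$\Gamma_i$. The set $B_c'$ lies in $B_c$ and contains its core, since the family is good. Hence $H_c'[A_c',B_c']$ has a perfect matching.

Together, these perfect matchings give each pair $(i,j)$ an edge of $M_{i,j}$ with colour $c_{i,j}$, and they use every remaining edge of $K_n$ exactly once. Adding to $F_i$ the $k$ edges given to $(i,1),\dots,(i,k)$ produces a rainbow copy of~$T$.
\end{proof}

\subsection{Approximate decomposition}

Let $\psi_1,\dots,\psi_t$ be arbitrary placements. An \emph{item} is one of the following:
\begin{itemize}
\item a pair $(i,f)$ with $f\in E(S)$, which \emph{involves} $i$ and the two vertices of $\psi_i(f)$;
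\item a pair $(i,v)$ with $v\in Z_i$, which involves $i$ and $v$;
\item a pair $(i,c)$ with $c\in\Cb_i$, which involves $i$ and $c$;
\item a bulk edge $uv$, which involves $u$, $v$ and $\phi(uv)$.
\end{itemize}
A \emph{link} for $(i,f)$ is a rainbow path of length four in $\Gb_i$ which joins the two vertices of $\psi_i(f)$ and has its inner vertices in~$Z_i$. It \emph{uses} twelve items: $(i,f)$, its four edges, and the pairs $(i,v)$ and $(i,c)$ for its three inner vertices and four colours.

\begin{lemma}\label{lem:approx}
There is a set of links, no two using the same item, such that every index, vertex and colour is involved in at most $\sigma n$ unused items.
\end{lemma}

\begin{proof}
Let $\cH$ be the $12$-uniform hypergraph whose vertices are the items and whose edges are the sets used by links. Put $z:=3m$ and $D:=\theta^4z^3=\Theta(n^3)$.

\emph{Codegrees.} For fixed $i$, a link is described by four coordinates $(f,v_1,v_2,v_3)$, where $v_1,v_2,v_3$ are its inner vertices. View these in cyclic order, so that each edge of the link lies between two consecutive coordinates. As $\Delta(S)\le3$, the following hold up to $O(1)$ choices. An item $(i,f)$ or $(i,v)$ fixes one coordinate. An item $(i,c)$ makes each of two consecutive coordinates determine the other. An edge fixes two coordinates, and two edges fix at least three. So two items which are not both edges fix $i$ and leave $O(n^2)$ links, while two edges leave $O(n)$ links for each~$i$. Thus $\Delta^c(\cH)=O(n^2)$.

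\emph{Degrees.} We show that every item has degree $\approx D$. We may count walks in place of rainbow paths. Indeed, a repeated vertex forces a repeated colour, and a repeated colour determines one free coordinate from the others up to $O(1)$ choices. So such walks form a proportion $O(1/n)$ of those counted.

Choosing $v_1,v_2,v_3$ in turn and using \ref{T1}, we see that $(i,f)$ has degree $\approx\theta z\cdot\theta z\cdot\theta^2z=D$.

Next, let $uv$ be an edge of $\Gb_i$. We claim that it lies in $\approx\theta^3z^2g_i(uv)$ links with index $i$, where
\[
g_i(uv):=\begin{cases}\deg_i(u)&\text{if $u\notin Z_i$ and $v\in Z_i$},\\ 4/3&\text{if $u,v\in Z_i$},\\ 0&\text{if $u,v\notin Z_i$}.\end{cases}
\]
In the first case there are $\deg_i(u)$ choices for $f$, and then $\approx\theta z\cdot\theta^2z$ for the other two inner vertices. In the second case, either $u$ or $v$ is next to an end of the link. If it is $u$, then by \ref{T1} there are $\sum_a\deg_i(a)\approx2m\theta$ choices for this end $a$ together with $f$, where the sum is over the neighbours of $u$ in~$\Gb_i$. There are then $\approx\theta^2z$ choices for the last inner vertex. The total is $\approx4m\theta^3z=\frac43\theta^3z^2$. The third case is clear.

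If $u$ and $v$ receive independent random types, then $g_i(uv)$ has mean
\[
\bar g=2\cdot\frac{2m}{n}\cdot\frac zn+\frac43\cdot\frac{z^2}{n^2}=\frac{24m^2}{n^2},\qquad\text{so that}\quad t\beta\bar g=\beta z\cdot\frac{4m}{n}\approx\theta z.
\]
For a bulk edge $e$, we sum the claim over all $i$ with $\phi(e)\in\Cb_i$, using \ref{T3}. For an item $(i,c)$, we sum it over all bulk $c$-edges, using \ref{T2}. In both cases the degree is $\approx t\beta\bar g\cdot\theta^3z^2\approx D$. For an item $(i,v)$, summing over the edges of $\Gb_i$ at $v$ counts each link twice. By \ref{T1}, its degree is $\approx\frac12\theta(2m+\frac43z)\cdot\theta^3z^2=D$.

\emph{The matching.} Apply Theorem~\ref{thm:EGJ} with $r=12$, $\delta=1/4$ and $\Delta=\Delta(\cH)\approx D$, so that $\eps=1/28800$. For each index, vertex or colour, let $U$ be the set of items involving it, and take the function $\omega(e):=|e\cap U|$. Then $|U|=\Theta(n)$ and $\omega(E(\cH))\approx|U|\Delta$, which exceeds $12\Delta^{5/4}$. The resulting matching covers $\omega(\cM)$ items of $U$, so it misses $O(\Delta^{-\eps}+n^{-1/4})|U|\le\sigma n$ of them.
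\end{proof}

\subsection{Covering the leftover}

\begin{lemma}\label{lem:cover}
For any placements $\psi_1,\dots,\psi_t$ there is a good family.
\end{lemma}

\begin{proof}
Initially, let $F_i$ consist of the vertices $\psi_i(V(S))$ and the links with index $i$ from Lemma~\ref{lem:approx}. Edges added from now on are called \emph{new}.

\medskip
\noindent\emph{Step 1: Skeleton edges, bulk colours and bulk edges.} We treat the unused items other than those of the form $(i,v)$ one at a time.
\begin{itemize}
\item For $(i,f)$, add to $F_i$ a path of length four in $\Gf_i$ between the vertices of $\psi_i(f)$. Its inner vertices are chosen one by one from~$X_i$.
\item For $(i,c)$, add to $F_i$ a flexible $c$-edge between $X_i$ and~$Y_i$.
\item For an edge $e$, choose $i$ such that $\phi(e)\in\Cf_i$ and $e$ joins $X_i$ to $Y_i$, and add $e$ to~$F_i$.
\end{itemize}
By \ref{T1}, \ref{T2} and \ref{T3} respectively, each choice of an inner vertex, a $c$-edge or an index has at least $\xi^3n$ candidates.

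As in~\cite{GKMO}, we avoid objects that have been used too often. The \emph{load} of an index, vertex or colour is the number of new edges in that forest, at that vertex or of that colour. It is \emph{heavy} if its load is at least $\sqrt\sigma n$ when we start on the current item. There are at most $2\sigma n^2$ items to treat, so the loads sum to at most $32\sigma n^2$, and at most $32\sqrt\sigma n$ objects are heavy. We reject a candidate if it would
\begin{itemize}
\item reuse an edge of $K_n$, or repeat a colour in $F_i$;
\item take as an inner vertex, or as an end of a pendant edge, a vertex that already lies on a new edge of $F_i$; or
\item raise the load of a heavy object which is not involved in the current item.
\end{itemize}
The last rule keeps every load below $\sqrt\sigma n+4+4\sigma n\le2\sqrt\sigma n$.

The links use no flexible edges, and those in $F_i$ avoid $X_i$ and $\Cf_i$. So only heavy objects and new edges can cause a rejection, and each rules out $O(1)$ candidates because $\phi$ is proper. When we choose an inner vertex, the relevant new edges lie in $F_i$ or meet a vertex to which it is to be joined. When we choose a $c$-edge, they lie in $F_i$ or have colour~$c$. When we choose an index for $e$, they meet $e$ or have colour $\phi(e)$. Thus $O(\sqrt\sigma n)<\xi^3n$ candidates are rejected, and the process can be completed.

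\medskip
\noindent\emph{Step 2: Vertices.} Now every skeleton edge is subdivided, and all bulk colours and bulk edges are used. Let $X_i'$ be the set of vertices not yet in $F_i$, and $Y_i'$ the set of vertices of $Y_i$ still without their pendant edge. As $F$ has $n$ vertices, $|X_i'|=|Y_i'|\le b$. These sets differ from $X_i$ and $Y_i$ in $O(\sqrt\sigma n)$ vertices. Each $v\in X_i'\setminus X_i$ corresponds to an unused item $(i,v)$.

Let $J_i$ be the graph of those edges of $\Gf_i$ between $X_i'$ and $Y_i'$ which are unused and whose colour is missing from~$F_i$. The last two conditions exclude $O(\sqrt\sigma n)$ edges at each vertex. Let the cores of $J_i$ be its whole sides, regard the $J_i$ as disjoint, and give each $e\in E(J_i)$ the labels $e$ and $(i,\phi(e))$.

We check the hypotheses of Lemma~\ref{lem:thin} with $N:=b$ and $\gamma:=\rho^3$. By \ref{T1}, all degrees in $J_i$ are $(1+o(1))db\ge2\gamma N$. By \ref{T1} and Fact~\ref{fact:disc}, applied to $\Gf_i$ between two copies of $V$, we have $e_{J_i}(P,Q)=d|P||Q|+O(\sqrt\sigma n^2)$ for all $P\subseteq X_i'$ and $Q\subseteq Y_i'$. So $J_i$ is $(N,\gamma)$-dense. No label occurs twice at a vertex. By \ref{T2}, \ref{T3} and Lemma~\ref{lem:approx}, each label is carried by at most
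\[
(1+o(1))b^2/n+2\sigma n\le2\xi N\le\gamma^7N
\]
edges, where the term $2\sigma n$ accounts for the edges with an end in $X_i'\setminus X_i$.

Lemma~\ref{lem:thin} therefore gives a perfect matching in each $J_i$ such that no label is repeated. In other words, these matchings are rainbow and pairwise edge-disjoint. Adding them to $F_1,\dots,F_t$ yields a good family.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $T$ be the tree of Definition~\ref{def:tree}. Given a $1$-factorization of $K_n$, fix the types as in Lemma~\ref{lem:typical} and take the placements from Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:cover} they admit a good family, and by Lemma~\ref{lem:absorb} this family extends to a decomposition of $K_n$ into rainbow copies of~$T$. \qed

\end{document}
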